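# One Jacobi equation for Bombieri's and Tammi's problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be the class of normalized univalent functions in the unit disk, and let $S^M$ consist of those bounded by $M$. Prokhorov and Vasil'ev used optimal control to characterize Bombieri's numbers $\sigma_{42},\sigma_{24},\sigma_{34}$ and the threshold $M_0$ above which the Pick function locally maximizes $|a_4|$. We prove their theorems by expanding Löwner's coefficient formulae directly. Their fifteen differential equations are replaced by one linear equation, which is solved in complete elliptic integrals. Their decimals for Bombieri's numbers are confirmed, but the decimal $M_0\approx22.9569$ is not correct. We prove that $11<M_0<22.5$, and numerically $M_0\approx11.3842$.

## § 1. Introduction

Denote by $S$ the class of functions $f(z)=z+a_2z^2+\dots$ holomorphic and univalent in the unit disk, with the topology of locally uniform convergence. For $1<M<\infty$ let $S^M=\{f\in S:|f|<M\}$, and put $S^\infty=S$. We study coefficient functionals near the Koebe function $K(z)=z/(1-z)^2$ and near its bounded counterpart, the Pick function
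$$P_M(z)=MK^{-1}(K(z)/M)=z+p_2z^2+\dots,\qquad P_\infty=K.$$

In 1967 Bombieri [1] conjectured that the numbers
$$\sigma_{mn}=\liminf_{f\to K}\frac{n-\operatorname{Re}a_n}{m-\operatorname{Re}a_m}
\qquad\text{and}\qquad
B_{mn}=\min_\vartheta\frac{n\sin\vartheta-\sin n\vartheta}{m\sin\vartheta-\sin m\vartheta}$$
coincide. Bshouty and Hengartner [2] confirmed this for real coefficients, and Prokhorov and Roth [11] showed that always $\sigma_{mn}\le B_{mn}$. The first counterexample, $\sigma_{32}=(e-1)/4e$, is due to Greiner and Roth [7]. Prokhorov and Vasil'ev [12] then determined $\sigma_{42},\sigma_{24},\sigma_{34}$, which are smaller than $B_{42}=1/10$, $B_{24}=1$, $B_{34}=2\sqrt2-2$. Leung [8], Efraimidis [4], and Efraimidis and Pastor [5] gave infinitely many further counterexamples by bounding $\sigma_{mn}$ from above. A version for bounded functions is treated in [6].

The second problem concerns $|a_4|$ in $S^M$. Schiffer and Tammi [14] proved that $P_M$ is extremal for large $M$, and Tammi conjectured that this holds for all $M\ge11$ (see [12] for the history). It is shown in [12] that $P_M$ is a local maximum for $M>M_0$ and is not one for $M<M_0$, where $M_0>11$.

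The proofs in [12] use Pontryagin's principle and a family of extremals on the boundary of a coefficient body. Each constant appears as a root of a determinant computed from fifteen differential equations. We need only Löwner's representation and Pick's inequality to reduce local maximality to the sign of one number $\Delta$, which has a closed form. Theorems 9–12 below give the four constants, and Proposition 6 identifies them with the roots in Theorems 9–12 of [12]. The inequalities refuting both conjectures require no numerical work. The exact characterization of $M_0$ in [12] is correct, but the decimal printed there is not (§ 7).

Studying local maximality through the second variation of Löwner's equation is Bombieri's idea. For $M=\infty$ the form $Q$ below is his second variation in other variables. Leung rederived that variation and studied it with orthogonal polynomials; we know his paper through the account in [4]. Jacobi's equation, Hardy's identity and the splitting of a control into small and large values are standard tools of the calculus of variations.

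## § 2. Preliminary statements

Fix $1<M\le\infty$ and put $b=1/M$. A *control* is a measurable function $\theta:[b,1]\to[-\pi,\pi]$. With $k=e^{i\theta(s)}$, write Löwner's equation as
$$-\frac{\partial g}{\partial s}=\frac{2kg^2}{1+skg},\qquad g(z,1)=z,\qquad f_\theta(z)=\lim_{s\to b}g(z,s).\tag{1}$$
The usual form is obtained for $w=sg$ and the time $-\log s$. We use two classical facts.

* The functions $f_\theta$ form a dense subset of the compact class $S^M$, and $\theta\equiv0$ gives $P_M$ (see [9], [13], [3, Ch. 3]).
* In $S^M$ we have $\operatorname{Re}a_2\le p_2=2(1-b)$, with equality only for $P_M$ (see [10], [3]).

Put $A_1(s)=\int_s^1k(\sigma)\,d\sigma$ and $A_2(s)=\int_s^1\sigma k(\sigma)^2\,d\sigma$. Comparing coefficients in (1) gives, for $f_\theta$,
$$\begin{gathered}a_2=2A_1(b),\qquad a_3=4A_1(b)^2-2A_2(b),\\
a_4=8A_1(b)^3-12A_1(b)A_2(b)+\int_b^1(4A_2k+2s^2k^3)\,ds.\end{gathered}\tag{2}$$
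Unless stated otherwise, integrals are over $[b,1]$, and $\|\cdot\|$ is the $L^2$ norm.

For real $\alpha,\beta,\gamma$ we consider
$$L(f)=\alpha a_2+\beta a_3+\gamma a_4,\qquad D(f)=\operatorname{Re}\bigl(L(P_M)-L(f)\bigr),$$
and introduce a polynomial and a constant:
$$\begin{gathered}R(r)=\alpha+4\beta(1-b-r)+\gamma\bigl[(4r-3+2b)^2+(1-b)(1-11b)\bigr],\\ \omega=4\beta+(40-60b)\gamma .\end{gathered}\tag{3}$$
Let $\mathcal H$ be the space of real absolutely continuous functions $\psi$ on $[b,1]$ such that $\psi'\in L^2$ and
$$\psi(b)=3v,\qquad\psi(1)=2v$$
for some real $v=v(\psi)$. Every real $\theta\in L^2$ equals $-\psi'$ for exactly one $\psi\in\mathcal H$, namely $\psi(s)=3v-\int_b^s\theta$ with $v=\int\theta$. Define
$$Q[\psi]=\int\bigl(R(s)\psi'^2-4\gamma\psi^2\bigr)\,ds+\omega v^2.\tag{4}$$

**Lemma 1.** *Let $\theta$ be a control and $\varepsilon=\|\theta\|$. Put $\theta_0=\theta$ where $|\theta|\le\varepsilon^{1/4}$ and $\theta_0=0$ elsewhere, and let $\theta_1=\theta-\theta_0$. If $\psi\in\mathcal H$ and $\psi'=-\theta_0$, then, uniformly in $\theta$ as $\varepsilon\to0$,*
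$$D(f_\theta)=Q[\psi]+\int4\sin^2\frac{\theta_1}2\;R\Bigl(s\cos^2\frac{\theta_1}2\Bigr)\,ds+o(\varepsilon^2).\tag{5}$$

*Proof.* Substitute $k^j=1+\eta_j$ in (2), and put $I_1=\int\eta_1$ and $I_2=\int s\eta_2$. We obtain the exact identity
$$L(f_\theta)-L(P_M)=\int(c_1\eta_1+c_2\eta_2+c_3\eta_3)\,ds+\mathcal N,$$
where
$$\begin{gathered}
c_1=2\alpha+8\beta(1-b)+\gamma(20-48b+30b^2-2s^2),\\
c_2=-2\beta s+\gamma s(4s-12+8b),\qquad c_3=2\gamma s^2,\\
\mathcal N=\bigl(4\beta+24\gamma(1-b)\bigr)I_1^2-12\gamma I_1I_2+4\gamma\int s\,\eta_2(s)\Bigl(\int_b^s\eta_1\Bigr)ds+8\gamma I_1^3 .
\end{gathered}$$

For the linear part, put $x=\cos^2(\theta/2)$. Then
$$1-\cos2\theta=4x(1-\cos\theta),\qquad1-\cos3\theta=(4x-1)^2(1-\cos\theta),$$
and $c_1+4xc_2+(4x-1)^2c_3=2R(sx)$. Therefore
$$-\operatorname{Re}(c_1\eta_1+c_2\eta_2+c_3\eta_3)=4\sin^2\frac\theta2\;R\Bigl(s\cos^2\frac\theta2\Bigr).\tag{6}$$
Where $|\theta|\le\varepsilon^{1/4}$, this equals $R(s)\theta_0^2+O(\theta_0^4)$, and $\int\theta_0^4\le\varepsilon^{5/2}$.

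We turn to $\mathcal N$. The set where $|\theta|>\varepsilon^{1/4}$ has measure at most $\varepsilon^{3/2}$, and off this set $|\eta_j-ij\theta_0|\le j^2\theta^2/2$. Hence
$$\int|\eta_j-ij\theta_0|=O(\varepsilon^{3/2}),\qquad\int|\eta_j|=O(\varepsilon).$$
With an error $O(\varepsilon^{5/2})$ we may thus drop $I_1^3$ and replace $\eta_j$ by $ij\theta_0$ in $\mathcal N$. After integration by parts, $I_1$, $I_2$ and the iterated integral become, respectively,
$$iv,\qquad 2i\Bigl(\int\psi-(2-3b)v\Bigr),\qquad\int(3v-\psi)^2-v^2 .$$
The terms containing $v\int\psi$ cancel, and $\mathcal N=4\gamma\int\psi^2-\omega v^2+O(\varepsilon^{5/2})$. This proves (5). $\square$

We shall use Hardy's identity: if $X$ is a linear function with $X'=4$, then
$$X^2\psi'^2-4\psi^2=(X\psi'+2\psi)^2-(2X\psi^2)'.\tag{7}$$

**Lemma 2.** *Let $R>0$ on $[0,1]$. The problem*
$$(RY')'+4\gamma Y=0,\qquad Y(b)=3,\quad Y(1)=2\tag{8}$$
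*has a unique solution, and*
$$\Delta:=2R(1)Y'(1)-3R(b)Y'(b)+\omega=Q[Y]=\min\{Q[\psi]:v(\psi)=1\}.\tag{9}$$
*If $\Delta>0$, then $Q[\psi]\ge\kappa\|\psi'\|^2$ on $\mathcal H$ for some $\kappa>0$.*

*Proof.* Let $\rho=R(s_0)$ be the minimum of $R$ on $[b,1]$. We claim that $Q[\chi]\ge\rho\|\chi'\|^2$ whenever $\chi(b)=\chi(1)=0$. This is clear for $\gamma\le0$. For $\gamma>0$ we have $R\ge\rho+\gamma X^2$ on $[b,1]$ with $X=4(s-s_0)$, and the claim follows from (7).

A solution of the differential equation vanishing at both ends has $Q=0$, so it is zero. Hence (8) is uniquely solvable. For $\psi\in\mathcal H$ the function $\chi=\psi-vY$ vanishes at both ends, and integration by parts gives $Q[Y]=\Delta$ and
$$Q[\psi]=Q[\chi]+\Delta v^2\ge\rho\|\chi'\|^2+\Delta v^2.\tag{10}$$
The remaining assertions follow, since $\|\psi'\|\le\|\chi'\|+|v|\,\|Y'\|$. $\square$

By unique solvability, $\Delta$ depends continuously on $\alpha,\beta,\gamma,b$ as long as $R>0$ on $[0,1]$.

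## § 3. Local extremum conditions

**Theorem 3.** *If $R>0$ on $[0,1]$ and $\Delta>0$, then $P_M$ is a strict local maximum of $\operatorname{Re}L$ in $S^M$. It is not a local maximum in either of the following cases:*

(a) *$Q[\psi]<0$ for some Lipschitz $\psi\in\mathcal H$, in particular if $R>0$ on $[0,1]$ and $\Delta<0$;*

(b) *$R(r)<0$ for some $r\in(0,1)$.*

*Proof.* For $f_\theta$, formula (2) gives $p_2-\operatorname{Re}a_2=\int4\sin^2(\theta/2)$. Hence
$$4\pi^{-2}\varepsilon^2\le p_2-\operatorname{Re}a_2\le\varepsilon^2.\tag{11}$$

Suppose that $R>0$ and $\Delta>0$. The first two terms on the right of (5) are at least positive multiples of $\|\theta_0\|^2$ and $\|\theta_1\|^2$, and $\|\theta_0\|^2+\|\theta_1\|^2=\varepsilon^2$. By (11), there are $\kappa,\delta>0$ such that every $f=f_\theta$ satisfies
$$p_2-\operatorname{Re}a_2<\delta\quad\Longrightarrow\quad D(f)\ge\kappa\,(p_2-\operatorname{Re}a_2).$$
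By density this holds for all $f\in S^M$. The right-hand side is positive for $f\ne P_M$, which proves the first assertion.

By (11), compactness and the equality case of Pick's inequality, $f_\theta\to P_M$ as $\varepsilon\to0$. In case (a) take $\theta=-\tau\psi'$. For small $\tau>0$ we have $\theta_1=0$, so
$$D(f_\theta)=\tau^2Q[\psi]+o(\tau^2)<0.$$
In case (b) take $\theta=2\arccos\sqrt r$ on $(1-\tau,1)$ and $\theta=0$ elsewhere. For small $\tau$ we have $\theta_0=0$, so
$$D(f_\theta)=4(1-r)R(r)\tau+o(\tau)<0.\qquad\square$$

Two elementary estimates will locate the zeros of $\Delta$. For the first, let $L=a_4$ and $h=b/(1-b)=1/(M-1)$. Regard $\psi$ as a function of $x=(s-b)/(1-b)\in[0,1]$. When $v=1$, formula (4) reads $Q[\psi]=(1-b)\,q_h[\psi]$, where
$$q_h[\psi]=\int_0^1\bigl((X^2+1-10h)\psi'^2-4\psi^2\bigr)dx+40-20h,\qquad X=4x-3+3h.\tag{12}$$

**Lemma 4.** *If $0\le h<1/10$, $\psi(0)=3$ and $\psi(1)=2$, then*
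$$q_h[\psi]\ge\frac{27(2-h)^2(1-10h)}{4-30h}-21 .$$
*In particular, $q_0[\psi]\ge6$ and $q_{2/43}[\psi]\ge294/1849$.*

*Proof.* Put $d=1-10h$. By (7) and $\int_0^1\psi'=-1$, we have $q_h[\psi]=J-21$, where
$$J=\int_0^1\bigl((X\psi'+2\psi)^2+d(\psi'+1)^2\bigr)dx .$$
Moreover,
$$\int_0^1\bigl((X\psi'+2\psi)+(1-2x)(\psi'+1)\bigr)dx=\bigl[(X+1-2x)\psi\bigr]_0^1=6-3h .$$
The Cauchy–Schwarz inequality gives $(6-3h)^2\le\bigl(1+\frac1{3d}\bigr)J$, which is the assertion. $\square$

For any $\gamma\ne0$, completing the square in (3) gives
$$R(s)=\gamma(X^2+d),\qquad X=4s-3+2b-\frac\beta{2\gamma},\tag{13}$$
with a constant $d$. Let $X_0$ and $X_1$ be the values of $X$ at $s=b$ and $s=1$.

**Lemma 5.** *Let $\gamma=1$, $d=0$, $\beta\le0$, $b\le1/11$ and $X_0<0<X_1$. Then $Q[\psi]<0$ for some Lipschitz $\psi\in\mathcal H$ with $v=1$.*

*Proof.* Let $\varphi=3(X_0/X)^{1/4}$ for $X<0$ and $\varphi=2(X_1/X)^{1/4}$ for $X>0$. Take $\psi=\min(\varphi,C)$ with $C>3$. Since $|X\,d\psi/ds|\le\psi$, we have $Q[\psi]\le\omega-3\int\psi^2\,ds$. As $C\to\infty$, this bound tends to
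$$\omega-\tfrac32(9|X_0|+4X_1)=-\tfrac{13}2+9b+\tfrac\beta4<0.\qquad\square$$

We now compare Theorem 3 with [12]. The comparison serves only to recover the form in which the results are stated there. Formula numbers of [12] refer to its arXiv version, where the time is $t=1-s$ and the control is $u=\pi-\theta$. The expression (6) is the difference $H(t,\pi)-H(t,u)$ of values of the Hamiltonian. So the domain $D(M)$ of [12] is given by the condition $R>0$ on $[0,1]$.

**Proposition 6.** *Let $R>0$ on $[0,1]$. Let $\mathcal F$ be the Hessian with entries $F_{pp},F_{pq},F_{qq}$ computed in [12] from the system (29)–(43), or from its variants in §§ 6–7 there. Then $\mathcal F$ is negative definite if $\Delta>0$, negative semidefinite and singular if $\Delta=0$, and indefinite if $\Delta<0$.*

*Proof.* That system contains two functions $u_p,u_q$ of $t$. Its equations for $y_1,y_2,y_3$, $y_7,y_8,y_9$ and $y_{13},y_{14},y_{15}$ compute the second derivatives of $\operatorname{Re}a_2,\operatorname{Re}a_3,\operatorname{Re}a_4$ along the controls $\pi+pu_p+qu_q$. By Lemma 1, $\mathcal F$ is therefore the matrix of $-2Q$ on the space $V$ of those $\psi\in\mathcal H$ whose derivative is a combination of $u_p$ and $u_q$.

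The function $u_p$ is defined by
$$\begin{gathered}Ru_p=2\bigl(\gamma(3-5t-4b)+\beta\bigr)y_4+2\gamma y_5-y_6,\qquad\dot y_4=-2u_p,\\
\dot y_5=4y_4+4(1-3t)u_p,\qquad\dot y_6=-4\bigl(\gamma(t+1-4b)+\beta\bigr)u_p-4\gamma y_4,\end{gathered}$$
with initial values $0,0,1$ for $y_4,y_5,y_6$. The system for $u_q,y_{10},y_{11},y_{12}$ has zero initial values, an extra term $2(1-3t)$ in the first equation, and an extra term $-4$ in the last. (In (40) of [12], read $\mu/\nu$ for $\mu$, as in (34).) Differentiating the first equation of each system gives
$$\frac d{dt}(R\dot y_4)+4\gamma y_4=0,\qquad\frac d{dt}(R\dot y_{10})+4\gamma y_{10}=4,$$
where $y_4(0)=y_{10}(0)=0$ and $\dot y_4(0)\ne0$. Hence $u_p$ and $u_q$ are linearly independent.

The function $Y-2+2\gamma y_{10}$ solves the homogeneous equation and vanishes at $t=0$, so it is a multiple of $y_4$. Thus $Y\in V$. Complete $Y$ to a basis of the plane $V$ by a function $\chi$ with $v(\chi)=0$. By (10), the matrix of $Q$ in this basis is diagonal, with entries $\Delta$ and $Q[\chi]>0$. $\square$

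Together, Theorem 3 and Proposition 6 give the general criterion of [12, Theorems 5–7].

## § 4. Explicit integration

If $\gamma=0$, then $RY'$ is constant and $\Delta=\bigl(\int ds/R\bigr)^{-1}+4\beta$. For $L=a_2-\lambda a_3$ and $M=\infty$ this vanishes when $\log(1-4\lambda)=-1$, which is the value $\lambda=(e-1)/4e$ of Greiner and Roth.

If $\gamma\ne0$, then in the variable $X$ of (13), equation (8) is Legendre's equation of degree $-1/2$:
$$\bigl((X^2+d)Y_X\bigr)_X+\tfrac14Y=0.\tag{14}$$
Let
$$\mathbf K(\xi)=\int_0^{\pi/2}(1-\xi\sin^2\phi)^{-1/2}d\phi,\qquad\mathbf E(\xi)=\int_0^{\pi/2}(1-\xi\sin^2\phi)^{1/2}d\phi .$$
Put $\xi^*=1-\xi$, and let an asterisk on a function mean evaluation at $\xi^*$. We recall the classical relations
$$2\xi\xi^*\frac{d\mathbf K}{d\xi}=\mathbf E-\xi^*\mathbf K,\qquad2\xi\frac{d\mathbf E}{d\xi}=\mathbf E-\mathbf K,\qquad\mathbf E\mathbf K^*+\mathbf E^*\mathbf K-\mathbf K\mathbf K^*=\frac\pi2.\tag{15}$$
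Two cases occur in the applications. Define
$$\begin{aligned}
N&=\sqrt{X^2+d},&\mathbf G&=\mathbf E-\tfrac12\mathbf K&&\text{if }d>0,\\
N&=\sqrt{-d},&\mathbf G&=\mathbf E-\xi^*\mathbf K&&\text{if }X^2+d<0.
\end{aligned}$$
In both cases put $\xi=\frac12(1+X/N)$. With subscripts $0,1$ marking the values at $X_0,X_1$, set
$$\Phi(X_0,X_1,d)=\frac{4N_1(\mathbf K_0^*\mathbf G_1+\mathbf K_0\mathbf G_1^*)+9N_0(\mathbf K_1\mathbf G_0^*+\mathbf K_1^*\mathbf G_0)-6\pi\sqrt{N_0N_1}}{\mathbf K_1\mathbf K_0^*-\mathbf K_0\mathbf K_1^*}.\tag{16}$$

**Theorem 7.** *Let $R>0$ on $[0,1]$, and suppose that $\gamma<0$, or that $\gamma>0$ and $d>0$. Then*
$$\Delta=4|\gamma|\,\Phi(X_0,X_1,d)+\omega .$$

*Proof.* If $d>0$, then $\xi_X=2\xi\xi^*/N$ and $N_X=\xi-\xi^*$. If $\gamma<0$, then $\xi_X=1/(2N)$ and $|X^2+d|=4N^2\xi\xi^*$. In both cases (15) shows that $y=N^{-1/2}\mathbf K$ satisfies
$$|X^2+d|\,y_X=N^{1/2}\mathbf G,\qquad(N^{1/2}\mathbf G)_X=-\tfrac14(\operatorname{sgn}\gamma)\,y .$$
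So $y$ solves (14). The reflected function $y^*=N^{-1/2}\mathbf K^*$ is a second solution, with $|X^2+d|\,y^*_X=-N^{1/2}\mathbf G^*$. Consequently,
$$Y=\frac{3(y_1y^*-y_1^*y)+2(y_0^*y-y_0y^*)}{y_1y_0^*-y_0y_1^*}.$$
The denominator is positive because $\xi_1>\xi_0$. Substitute this in (9), using $R\,dY/ds=4|\gamma|\,|X^2+d|\,Y_X$. The last relation in (15) reads $\mathbf K^*\mathbf G+\mathbf K\mathbf G^*=\pi/2$, and the stated formula follows. $\square$

*Remark.* The approximate values below were computed from (16) in ordinary, not interval, arithmetic. No proof depends on them.

## § 5. Bombieri's number $\sigma_{42}$

In this section and the next, $M=\infty$ and $L=a_n-\lambda a_m$, where $(m,n)$ is $(4,2)$, $(2,4)$ or $(3,4)$. We write $\Delta=\Delta(\lambda)$.

**Lemma 8.** *Suppose that $R>0$ on $[0,1]$ for $0\le\lambda<B$. Suppose also that, for $\lambda=B$, some $\psi\in\mathcal H$ with $v=1$ has $Q[\psi]<0$. Then $\Delta(\lambda)$ has exactly one zero in $(0,B)$, and this zero is $\sigma_{mn}$.*

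*Proof.* We have $Q=Q_n-\lambda Q_m$, where $Q_j$ is the form (4) for $L=a_j$. When $v=1$, the three forms
$$Q_2=\int\psi'^2,\qquad Q_3=4\int(1-s)\psi'^2+4,\qquad Q_4=q_0$$
are positive, the last by Lemma 4. Since the minimum in (9) is attained, $\Delta(0)>0$ and $\Delta$ is strictly decreasing. It is continuous, and by hypothesis it is negative near $B$. So it has a unique zero $\lambda_*$.

For $f\ne K$ near $K$ we have $m-\operatorname{Re}a_m>0$, by the classical cases $m\le4$ of the Bieberbach inequality with their equality statements [3]. Hence $D(f)$ has the sign of
$$\frac{n-\operatorname{Re}a_n}{m-\operatorname{Re}a_m}-\lambda .$$
Theorem 3 now gives $\sigma_{mn}\ge\lambda$ for $0\le\lambda<\lambda_*$, and $\sigma_{mn}\le\lambda$ for $\lambda_*<\lambda<B$. $\square$

By Proposition 6, neither $F_{pp}$ nor $\det\mathcal F$ vanishes for $0\le\lambda<\sigma_{mn}$, while $\det\mathcal F=0$ at $\lambda=\sigma_{mn}$. So $-\sigma_{mn}$ is the largest negative root of these two equations in the parameter $-\lambda$. This is the formulation in [12, Theorems 9–11].

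For $L=a_2-\lambda a_4$ we have $R=1-\lambda\bigl((4s-3)^2+1\bigr)$, which is positive on $[0,1]$ for $0\le\lambda<1/10$. The function $\psi=3-s$ gives $Q=1-18\lambda$, which is negative at $\lambda=1/10$. Lemma 8 and Theorem 7 yield the following result.

**Theorem 9.** *The number $\sigma_{42}$ is the unique root in $(0,1/10)$ of*
$$\Phi(-3,\,1,\,1-1/\lambda)=10 .$$
*In particular, $\sigma_{42}<B_{42}$.*

Numerically, $\Delta(0.050057)\approx4.8\cdot10^{-6}$ and $\Delta(0.050058)\approx-1.8\cdot10^{-5}$, so $\sigma_{42}=0.050057\ldots$

## § 6. Bombieri's numbers $\sigma_{24}$ and $\sigma_{34}$

For $L=a_4-\lambda a_2$, formula (13) holds with $\gamma=1$, $X=4s-3$ and $d=1-\lambda$. Thus $R>0$ for $\lambda<1$, and Lemma 5 applies at $\lambda=1$. Lemma 8 and Theorem 7 give the next theorem.

**Theorem 10.** *The number $\sigma_{24}$ is the unique root in $(0,1)$ of*
$$\Phi(-3,\,1,\,1-\lambda)=-10 .$$
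*In particular, $\sigma_{24}<B_{24}$.*

Numerically, $\Delta(0.969556)\approx3.2\cdot10^{-5}$ and $\Delta(0.969557)\approx-3.5\cdot10^{-5}$, so $\sigma_{24}=0.969556\ldots$

For $L=a_4-\lambda a_3$ we have $\gamma=1$, $X=4s-3+\lambda/2$, $d=1-\lambda-\lambda^2/4$ and $\omega=40-4\lambda$. Thus $R>0$ for $0\le\lambda<2\sqrt2-2$, and Lemma 5 applies at $\lambda=2\sqrt2-2$. The same two results give the following.

**Theorem 11.** *The number $\sigma_{34}$ is the unique root in $(0,2\sqrt2-2)$ of*
$$\Phi\Bigl(-3+\frac\lambda2,\;1+\frac\lambda2,\;1-\lambda-\frac{\lambda^2}4\Bigr)=\lambda-10 .$$
*In particular, $\sigma_{34}<B_{34}$.*

Numerically, $\Delta(0.791557)\approx2.5\cdot10^{-5}$ and $\Delta(0.791558)\approx-3.0\cdot10^{-5}$, so $\sigma_{34}=0.791557\ldots$ All three decimals agree with [12].

## § 7. Fourth coefficient of bounded univalent functions

Now let $L=a_4$. Then
$$R=(4s-3+2b)^2+(1-b)(1-11b),\qquad\omega=40-60b,$$
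and (2) gives $p_4=(1-b)(4-16b+14b^2)$.

**Theorem 12.** *The equation*
$$\Phi\bigl(-3+6b,\;1+2b,\;(1-b)(1-11b)\bigr)=15b-10,\qquad b=1/M,$$
*has exactly one root $M_0>11$, and $M_0<22.5$. The Pick function locally maximizes $\operatorname{Re}a_4$ and $|a_4|$ in $S^M$ if $M>M_0$. It locally maximizes neither if $1<M<M_0$. The number $M_0$ is also the largest root of equations (87) and (88) of [12].*

*Proof.* For $M>11$, that is, for $0\le h<1/10$, we have $R>0$. By Theorem 7 the equation says that $\Delta=0$, and by (9) we have $\Delta/(1-b)=\min_\psi q_h[\psi]$. In (12) we have $X\le1.3$, so
$$\frac{\partial q_h[\psi]}{\partial h}=\int_0^1(6X-10)\psi'^2\,dx-20<0 .$$
Hence the continuous function $\min_\psi q_h[\psi]$ is strictly decreasing in $h$. It is positive at $h=2/43$ by Lemma 4. Lemma 5 provides $\psi$ with $q_{1/10}[\psi]<0$, so the minimum is negative for $h$ near $1/10$.

There is therefore a unique zero, and it corresponds to some $M_0\in(11,22.5)$. We have $\Delta>0$ for $M>M_0$ and $\Delta<0$ for $11<M<M_0$. Proposition 6 identifies $M_0$ with the root in [12].

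Theorem 3 now settles the claim about $\operatorname{Re}a_4$ for $M>11$. For $M=11$ it follows from Lemma 5 and Theorem 3(a). For $M\ge11$ we have $p_4>0$, so a small rotation makes $a_4$ positive for any $f$ near $P_M$. Local maximality of $|a_4|$ is then equivalent to that of $\operatorname{Re}a_4$.

Finally, let $1<M<11$. Then $R\bigl(\frac{3-2b}4\bigr)<0$ and $R(0)=10-24b+15b^2>0$, so $R$ takes both signs on $(0,1)$. Apply Theorem 3(b) to $a_4$ and to $-a_4$. It shows that $\operatorname{Re}a_4$ takes values both above and below $p_4$ in every neighbourhood of $P_M$. Neither $\operatorname{Re}a_4$ nor $|a_4|$ has a local maximum there. $\square$

Numerically, $\Delta\approx-2.1\cdot10^{-4}$ at $M=11.3842$ and $\Delta\approx2.4\cdot10^{-4}$ at $M=11.3843$, so $M_0=11.3842\ldots$

*Remark.* The value $22.9569$ given in [12] is excluded by the bound $M_0<22.5$, which comes from the exact estimate in Lemma 4. At $M=22.9569$, formula (16) gives $\Delta\approx7.0$. Tammi's conjecture is still false, since $M_0>11$. As in [12, Theorem 12], nothing is asserted for $M=M_0$ itself.
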